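\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large deviations of the spectral radius]{Upper tail of the spectral radius of random matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

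\begin{abstract}
We consider a symmetric random matrix $X$ whose entries on and above the diagonal are independent, with arbitrary and possibly different laws. We prove a variational formula for the leading order of $\log\P(\|X\|\ge t)$. It holds whenever $t$ exceeds $\|\E X\|$ by a constant factor and is large compared to the fluctuation $X-\E X$ and to the rows of $\E X$. For centered and for nonnegative matrices the formula involves only the tail of one explicit sum of independent real random variables, optimized over a deterministic unit vector. It applies to inhomogeneous Erd\H{o}s-R\'enyi graphs, to bond percolation on any graph, and to arbitrary edge weights.

We evaluate the formula for diluted Wigner matrices with bounded or light Weibull weights. For bounded entries we rewrite it as a mean-field problem in which certain groups of entries are tilted jointly. We also show that the na\"ive mean-field approximation, which is tight for homogeneous Erd\H{o}s-R\'enyi graphs, fails for inhomogeneous ones.
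\end{abstract}

\maketitle

\section{Introduction and main results}

The typical size of the spectral radius of a random matrix with independent entries can be estimated in great generality, with no assumption on the variance profile (see \cite{BvH,LvHY}). Its atypical values, in contrast, have been studied one model at a time.

The most studied sparse model is the Erd\H{o}s-R\'enyi graph $\mathbb G(n,p)$, with mean degree $d=np$. The upper tail of its spectral radius $\lambda(\mathbb G(n,p))$ was found in \cite{CV,LZ} for $p\asymp1$, in \cite{CoD,BG} for $n^{1/2}\ll d\ll n$, and in \cite{BBG} for $d\ll\sqrt{\log n/\log\log n}$. For $\sqrt{\log n/\log\log n}\ll d\le n^{1/2-o(1)}$ Basak \cite{Bas} proved that
\begin{equation}\label{eq:basak}
-\log\P\big(\lambda(\mathbb G(n,p))\ge(1+\delta)d\big)=(1+o(1))(1+\delta)^2d^2\min\Big\{\log d,\ \frac12\log\frac1p\Big\}.
\end{equation}
The two terms are the costs of a high degree vertex and of a clique. He also showed that \eqref{eq:basak} agrees with a mean-field variational problem, and raised the corresponding question for diluted Wigner matrices. For those, deviations on the scale of the typical value are treated in \cite{GN,GHN} for constant $d$ and in \cite{AB} for $d\gg\log n$. For dense Wigner matrices see \cite{GH,CDG}, and for dense inhomogeneous graphs see \cite{CHHS}.

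These works use that the entries are identically distributed, or that the matrix is dense and has a limiting profile. They do not apply, for instance, to bond percolation on an arbitrary graph. In this paper we find the upper tail above the fluctuation scale assuming nothing but independence.

\subsection*{Informal summary of the main result}
Fix a unit vector $u$. Call its support the \emph{core} and the other indices \emph{leaves}. The matrix can have an eigenvalue $t$ because $\ip u{Xu}$ is large, or because $Xu$ puts a large mass on the leaves, or because of a combination of the two. The Schur complement formula suggests that the relevant event is
\[
\ip u{Xu}+\frac1t\sum_{j\text{ leaf}}(Xu)_j^2\ \ge\ t .
\]
A coordinate vector $u$ gives the high degree vertex in \eqref{eq:basak}, and a normalized indicator vector gives the clique. We show that \emph{there is no other mechanism, and nothing is gained from the freedom to choose $u$ after seeing $X$}.

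\subsection{Main results}
Throughout, $X$ is an $n\times n$ real symmetric matrix such that $\{X_{ij}\}_{i\le j}$ are independent and integrable. Its spectral radius is the operator norm $\|X\|$. Set $M:=\E X$, $Z:=X-M$, $q:=\max\{2,\log n\}$, and
\begin{equation}\label{eq:sigma}
\sigma:=\big(\E\|Z\|^q\big)^{1/q}+\max_j|Me_j|,
\end{equation}
where $|\cdot|$ is the Euclidean norm. We call $X$ \emph{centered} if $M=0$, and \emph{nonnegative} if all its entries are almost surely nonnegative.

Let $\cU$ be the set of pairs $(\chi,u)$, where $\chi\in\{-1,1\}$ and $u\in\R^n$ is a unit vector. If $X$ is nonnegative we keep only the pairs with $\chi=1$ and $u\ge0$. With $T(u):=\{j:u_j=0\}$, define
\begin{equation}\label{eq:Gamma}
\Gamma_t(\chi,u):=\chi\ip u{Xu}+\frac1t\sum_{j\in T(u)}(Xu)_j^2,\qquad
\cI(t):=\inf_{(\chi,u)\in\cU}-\log\P\big(\Gamma_t(\chi,u)\ge t\big).
\end{equation}
Observe that $\Gamma_t(\chi,u)$ is a sum of independent random variables: one for each pair $i\le j$ in the core, and one for each leaf. To treat general means we also set, for $t>\|M\|$, $T=T(u)$ and $y=(Xu)_T$,
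\[
\Gamma^M_t(\chi,u):=\chi\ip u{Xu}+\ip y{(t-\chi M[T])^{-1}y},
\]
where $M[T]$ is the principal submatrix. We define $\cI^M$ from $\Gamma^M$ as in \eqref{eq:Gamma}.

\begin{thm}\label{thm:main}
Fix $\vep\in(0,1/2)$. There is a constant $C$, depending only on $\vep$, such that the following holds for every $n$, every $X$ as above, and every $t>0$ with
\begin{equation}\label{eq:range}
t\ge C\sigma\qquad\text{and}\qquad\|M\|\le(1-2\vep)t .
\end{equation}
\begin{enumerate}
\item[(a)] If $X$ is centered or nonnegative then
\begin{equation}\label{eq:main}
(1-\vep)\,\cI\big((1-\vep)t\big)\ \le\ -\log\P(\|X\|\ge t)\ \le\ \cI\big((1+\vep)t\big)+\log2 .
\end{equation}
\item[(b)] For arbitrary $X$, \eqref{eq:main} holds with $\cI^M$ in place of $\cI$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let $X$ be the adjacency matrix of any random graph with independent edges and maximal expected degree $d$. Then $\sigma\lesssim\sqrt d+\sqrt{\log n}$ by \cite[Section 3]{BvH}. So for bond percolation on an arbitrary regular graph the theorem covers $t=(1+\delta)d$ once $d\gg\sqrt{\log n}$. For $\mathbb G(n,p)$ it covers that level for all $d\gg\sqrt{\log n/\log\log n}$ (see Section \ref{sec:diluted}). Below this threshold the spectral radius is typically much larger than $d$, by \cite{KS}.

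The first condition in \eqref{eq:range} cannot be dropped. For the Gaussian orthogonal ensemble with spectral edge $2$, one has $\ip u{Xu}\to0$ and $|Xu|\to1$ in probability for each unit vector $u$. Hence $\cI(t)\to\infty$ for $t>1$, although $\P(\|X\|\ge t)\to1$ for $t<2$.
\end{rmk}

Next we solve the variational problem for diluted Wigner matrices. Let $W$ be a random variable such that $-\log\P(|W|\ge x)=(1+o(1))x^\alpha$ as $x\to\infty$, for some $\alpha\in(2,\infty)$. We also allow $\alpha=\infty$, by which we mean that $\operatorname{ess\,sup}|W|=1$. Set
\[
\beta(L):=c_\alpha L^{1-2/\alpha},\qquad c_\alpha:=\min_{x>0}\frac{1+x^\alpha}{x^2},\qquad c_\infty:=1 .
\]

\begin{thm}\label{thm:diluted}
Let $X$ have zero diagonal. Let its entries above the diagonal be independent, each being the product of a copy of $W$ and an independent ${\rm Ber}(p)$ variable. Assume that $p\to0$, $d=np\ge1$, and
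\begin{equation}\label{eq:t-range}
\sqrt d\ll t\ll n,\qquad t^2\beta\big(\log(t^2/d)\big)\gg\log n .
\end{equation}
Then
\[
-\log\P(\|X-\E X\|\ge t)=(1+o(1))\,t^2\min\Big\{\beta\Big(\log\frac{t^2}d\Big),\ \frac12\,\beta\Big(\log\frac1p\Big)\Big\}.
\]
\end{thm}

For $W\equiv1$ this is the upper tail of the centered adjacency matrix of $\mathbb G(n,p)$ at all scales \eqref{eq:t-range}. At $t=(1+\delta)d$ it coincides with the right side of \eqref{eq:basak}.

\subsection{Connection to the na\"ive mean-field approximation}
For bounded entries the rate can be expressed through log-Laplace transforms. Let
\[
\bar\Gamma_t(\chi,u):=\chi\ip u{Xu}+\sum_{j\in T(u)}\min\Big\{\frac{(Xu)_j^2}t,\ \sigma\Big\},
\]
and let $\cJ(t):=\inf_{\cU}\sup_{\theta\ge0}\{\theta t-\log\E e^{\theta\bar\Gamma_t(\chi,u)}\}$. By independence,
\[
\log\E e^{\theta\bar\Gamma_t(\chi,u)}=\sum_{i\le j}\log\E e^{\theta\chi(2-{\bf 1}_{i=j})u_iu_jX_{ij}}+\sum_{j\in T(u)}\log\E e^{\theta\min\{(Xu)_j^2/t,\,\sigma\}} .
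\]

\begin{thm}\label{thm:mf}
Let $X$ be centered or nonnegative, with $|Z_{ij}|\le b$ for all $i,j$. Assume \eqref{eq:range} and $t\ge Cb$, where $C=C(\vep)$ is large enough. Then
\[
(1-\vep)\,\cJ\big((1-\vep)t\big)\ \le\ -\log\P(\|X\|\ge t)\ \le\ \cJ\big((1+\vep)t\big)+1 .
\]
\end{thm}

Under the exponential tilts in $\cJ$ the entries inside the core are independent, and so are different leaves. However, the entries joining one leaf to the core are tilted \emph{jointly}. The na\"ive mean-field approximation \cite{ChD,Eld} allows only laws $\nu$ under which all of $\{X_{ij}\}_{i\le j}$ are independent. Writing $\mu$ for the law of $X$, it predicts the rate
\[
\Psi(t):=\inf\big\{D_{KL}(\nu\|\mu):\ \nu\text{ is a product measure and }\E_\nu\|X\|\ge t\big\}.
\]
This prediction is correct for $\mathbb G(n,p)$ in the range of \eqref{eq:basak}, by \cite{Bas}. It is not correct in general.

\begin{prop}\label{prop:fail}
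There is a sequence of random graphs with independent edges, with adjacency matrices $X$, and levels $t\gg\sigma+\|M\|+1$, such that
\[
\liminf_{n\to\infty}\frac{\Psi(0.999\,t)}{-\log\P(\|X\|\ge t)}\ge\frac76 .
\]
\end{prop}

The example uses the entropy in the choice of the common neighbors of two vertices. An entropic correction of this kind to the mean-field problem was found for irregular subgraph counts in \cite{CHMS}.

\subsection{Extensions and open problems}
Theorem \ref{thm:main} does not cover $t\asymp\sigma$, which is the scale studied in \cite{AB,GN,GHN,GH,CDG}. There the leaves interact with the rest of the matrix. For sparse matrices we expect that the weight $1/t$ in \eqref{eq:Gamma} should then be replaced by the expected diagonal entries of the resolvent. It would also be interesting to evaluate $\cJ$ for percolation on graphs with a nontrivial geometry, such as the hypercube.

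\subsection{Outline of the proofs}
Let $H:=-\log\P(\|X\|\ge t)$. The difficulty is the upper bound on the probability. A union bound over a net of possible eigenvectors costs $e^{O(n)}$, and $n$ may be much larger than $H$. We use instead a \emph{random} net. We reveal a small random fraction of the entries, build a list of $e^{o(H)}$ test vectors from this sample, and then resample the revealed entries. The resulting matrix is independent of the list.

The list is short for two reasons. First, there are so few rows of large norm that we can enumerate them. Second, on a vector that avoids these rows and is independent of the sample, the rescaled sample acts almost like $Z$. The sample need not approximate $Z$ in operator norm, but it has only $o(H)$ non-negligible eigenvalues, so the image of such a vector lies near a known subspace of dimension $o(H)$. It follows that the top eigenvector can be predicted from the sample, except on $o(H)$ coordinates. A peeling argument reduces these coordinates to a set with negligible internal interaction, and this set supplies the leaves.

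Several ingredients are borrowed. Separating the high degree vertices is the starting point of \cite{KS,BBG,Bas}, and Schur complements are used in \cite{AB}. Approximating a matrix by a sample of its entries comes from \cite{AM}. The resampling is a relative of the ghost sample of \cite{VC}. Talagrand's inequality was applied to eigenvalues in \cite{AKV}.

\subsection{Notation}
For $J\subset[n]$, the vector $x_J$ agrees with $x$ on $J$ and vanishes elsewhere, and $\R^J$ is the space of vectors supported on $J$. For a set, $|J|$ is its cardinality. The entrywise product of matrices is $A\circ A'$. We write $a\ll b$ if $a/b\to0$, and $a\lesssim b$ if $a=O(b)$.

\subsection*{Organization of the paper}
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, with the auxiliary lemmas postponed to Section \ref{sec:lemmas}. Section \ref{sec:diluted} proves Theorem \ref{thm:diluted}. Section \ref{sec:mf} proves Theorem \ref{thm:mf} and Proposition \ref{prop:fail}.

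\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the lower bound on the probability.

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
Fix $(\chi,u)\in\cU$. Put $s=(1+\vep)t$, $T=T(u)$ and $y=(Xu)_T$. For $w\in\R^T$ and $x=u+w$,
\begin{equation}\label{eq:test}
\chi\ip x{Xx}-s|x|^2=\chi\ip u{Xu}-s+2\chi\ip wy-s|w|^2+\chi\ip w{X[T]w}.
\end{equation}
If $X$ is nonnegative take $w=y/s\ge0$. Then \eqref{eq:test} is at least $\Gamma_s(1,u)-s$, so $\Gamma_s(1,u)\ge s$ implies $\|X\|\ge s$.

For general $X$ take $w=\chi(s-\chi M[T])^{-1}y$. Then \eqref{eq:test} equals $\Gamma^M_s(\chi,u)-s+\chi\ip w{Z[T]w}$. The matrix $Z[T]$ is independent of $\Gamma^M_s(\chi,u)$, and $\|Z[T]\|\le2\sigma\le\vep t$ with probability at least $1/2$. Hence $\P(\|X\|\ge t)\ge\frac12\P(\Gamma^M_s(\chi,u)\ge s)$. Since $\Gamma^M=\Gamma$ for centered $X$, this proves the right inequality of \eqref{eq:main} in all cases.
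\end{proof}

Define $\bar\cI$ from $\bar\Gamma$ as in \eqref{eq:Gamma}. As $\bar\Gamma_t\le\Gamma_t$ we have $\bar\cI\ge\cI$. The rest of Theorem \ref{thm:main} therefore follows from the next result.

\begin{prop}\label{prop:upper}
For arbitrary $X$, under \eqref{eq:range},
\[
-\log\P(\|X\|\ge t)\ge(1-\vep)\max\big\{\bar\cI((1-\vep)t),\ \cI^M((1-\vep)t)\big\}.
\]
\end{prop}

Suppose this fails for some $\vep$ and every $C$. Then there is a sequence of counterexamples with $t/\sigma\to\infty$, and in each of them $\P(\|X\|\ge t)>0$. In the rest of this section all limits are along this sequence, and inequalities are asserted for its late terms. We do not need $n\to\infty$.

We first move to a convenient level. By Markov's inequality, $\P(\|X\|\ge s)\le(\sigma/(\vep s))^q$ for $s\ge t$. So the upper semicontinuous function $s\mapsto s^\vep\P(\|X\|\ge s)$ attains its maximum over $[t,\infty)$ at some $s_\star$. Let $H:=-\log\P(\|X\|\ge s_\star)$. Then $H\ge q\log(\vep s_\star/\sigma)\ge2\log(s_\star/t)$, and hence
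\[
-\log\P(\|X\|\ge t)\ge H-\vep\log(s_\star/t)\ge(1-\vep/2)H .
\]
Rescale $X$ so that $s_\star=1$. We now have $\sigma\to0$, $H\to\infty$, $\|M\|\le1-2\vep$, and
\begin{equation}\label{eq:tight}
\P(\|X\|\ge1)=e^{-H},\qquad\P(\|X\|\ge K)\le K^{-\vep}e^{-H}\quad\text{for }K\ge1 .
\end{equation}
The functions $\bar\cI$ and $\cI^M$ are nondecreasing. To reach a contradiction it thus suffices to show that
\begin{equation}\label{eq:goal}
\max\{\bar\cI(1-\vep),\ \cI^M(1-\vep)\}\le(1+o(1))H .
\end{equation}

Set
\[
\Lambda:=\log(1/\sigma),\qquad\rho:=1/\Lambda,\qquad\eta:=\sigma^{2/3},\qquad B:=\{j:|Ze_j|>\eta\}.
\]
Let $\xi$ be a symmetric matrix with i.i.d.\ ${\rm Ber}(\rho)$ entries on and above the diagonal, and let $\wt X$ be a copy of $X$, with $X,\xi,\wt X$ independent. Define the \emph{sample}, its rescaled version, and the resampled matrix by
\[
\cS:=(\xi,\xi\circ Z),\qquad\wh Z:=\rho^{-1}\xi\circ Z,\qquad X':=X+\xi\circ(\wt X-X).
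\]
Under $\P$, the matrix $X'$ has the law of $X$ and is independent of $\cS$.

Let $\Q:=\P(\,\cdot\mid\|X\|\ge1)$. An event of $\P$-probability at most $e^{-2H}$ has $\Q$-probability $o(1)$. By \eqref{eq:tight}, $\|X\|$ and $\|Z\|$ are tight under $\Q$. Under $\Q$ the pair $(\xi,\wt X)$ keeps its law and is independent of $X$. Below, tightness and convergence of random quantities refer to $\Q$, and convergence is in probability.

If $x$ is a function of $X$ and $A$ is a deterministic matrix, then
\begin{equation}\label{eq:sample}
\E\big[\,|A(\wh Z-Z)x|^2\bigm|X\,\big]\le\frac2\rho\,\max_i|Ae_i|^2\,\sum_jx_j^2|Ze_j|^2 .
\end{equation}
Indeed, given $X$, the vector $A(\wh Z-Z)x$ is a sum over $i\le j$ of independent centered vectors. For $i<j$ the summand is $(\xi_{ij}/\rho-1)Z_{ij}(x_jAe_i+x_iAe_j)$, and for $i=j$ it is $(\xi_{ii}/\rho-1)Z_{ii}x_iAe_i$.

\begin{dfn}[Predictable vectors]
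A (sequence of) random vectors $x\in\R^n$ is \emph{predictable} if $|x|$ is tight and there are $\cS$-measurable vectors $f_1,\dots,f_N$, with $N$ deterministic and $\log N=o(H)$, such that $\min_k|x-f_k|\to0$.
\end{dfn}

We need four lemmas. The first collects some closure properties.

\begin{lem}\label{lem:closure}
Let $x$ be a random vector such that $|x|$ is tight.
\begin{enumerate}
\item[(i)] Let $F_1,\dots,F_N$ be $\cS$-measurable subspaces of dimension at most $k$, where $N,k$ are deterministic and $k+\log N=o(H)$. If $\min_i{\rm dist}(x,F_i)\to0$ then $x$ is predictable.
\item[(ii)] Let $x$ and $y$ be predictable, let $a$ be a tight random scalar, and let $A$ be deterministic with $\|A\|\le1$. Then $ax+Ay$ and $(|x_j|)_j$ are predictable.
\item[(iii)] Suppose that for each $\delta>0$ there is a predictable $x^\delta$ with $\limsup\Q(|x-x^\delta|>\delta)\le\delta$. Then $x$ is predictable.
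\item[(iv)] Let $g$ be predictable. Suppose that $x$ has at most $k$ nonzero coordinates, where $k=o(H)$ is deterministic, and that $|x_j|\le K|g_j|$ for all $j$ and some constant $K$. Then $x$ is predictable.
\end{enumerate}
\end{lem}

The second says that there are few rows of large norm. Put $k_0:=16H/(q\Lambda)$.

\begin{lem}\label{lem:heavy}
We have $\Q(|B|>k_0)\to0$. The number of subsets of $[n]$ of size at most $k_0$ is $e^{o(H)}$. Consequently, every vector of tight norm that is supported on $B$ is predictable.
\end{lem}

The last two describe the action of $Z$ off and on these rows.

\begin{lem}\label{lem:light}
Let $x$ be a function of $X$ with $|x|\le1$. Then $Zx_{B^c}$ and $MZx$ are predictable.
\end{lem}

\begin{lem}\label{lem:leaves}
Let $x$ be a function of $X$ with $|x|\le1$. There is a set $L\subset B^c$, which is a function of $X$, such that $|L|\le2H/\Lambda$ and $|(Zx_B)_{(B\cup L)^c}|\to0$.
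\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We prove \eqref{eq:goal}. Choose, as functions of $X$, a unit vector $v$ and a number $\lambda$ with $Xv=\lambda v$ and $|\lambda|=\|X\|$. Let $\chi$ be the sign of $\lambda$. If $X$ is nonnegative we take $\chi=1$ and $v\ge0$, by the Perron-Frobenius theorem. Fix the constants
\[
K:=8^{1/\vep},\qquad\delta:=\vep/(56K),\qquad s:=1-\vep .
\]

\textbf{Step 1.} We claim that $Mv$ and $v_{L^c}$ are predictable, where $L$ is given by Lemma \ref{lem:leaves} for $x=v$.

Under $\Q$ we have $|\lambda|\ge1$. Since $(\lambda-M)v=Zv$ and $\|M\|\le1-2\vep$,
\[
Mv=\sum_{k\ge1}\lambda^{-k}M^kZv .
\]
Each partial sum is predictable, by Lemmas \ref{lem:light} and \ref{lem:closure}(ii). The $k$-th term has norm at most $(1-2\vep)^k\|Z\|$. Hence $Mv$ is predictable, by Lemma \ref{lem:closure}(iii). Next write
\[
\lambda v=\big[Mv+Zv_{B^c}+(Zv_B)_B\big]+(Zv_B)_L+(Zv_B)_{(B\cup L)^c}.
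\]
Let $g$ be the bracket divided by $\lambda$. It is predictable, by Lemmas \ref{lem:heavy} and \ref{lem:light}. The last term tends to zero, so $|v_{L^c}-(g-g_L)|\to0$. Since $g_L$ is predictable by Lemma \ref{lem:closure}(iv), the claim follows.

\textbf{Step 2.} We find a set $L'\subset L$, which is a function of $X$, such that for $w:=v_{L'}$ the vector $u:=v-w$ is predictable and
\begin{equation}\label{eq:peel}
|\ip w{Mw}|+|\ip w{Zw}|\le4\delta\|X\| .
\end{equation}

Let $L_0:=L$, and define recursively
\[
w^r:=v_{L_r},\qquad g^r_j:=|(Mw^r)_j|+|(Zw^r)_j|,\qquad L_{r+1}:=\{j\in L_r:\ g^r_j<\delta|v_j|\}.
\]
We show by induction that $v-w^r$ is predictable for each fixed $r$. The case $r=0$ is Step 1. If $v-w^r$ is predictable then so is $Mw^r=Mv-M(v-w^r)$. As $w^r$ is a function of $X$ that vanishes on $B$, Lemma \ref{lem:light} shows that $Zw^r$ is predictable. Hence $g^r$ is predictable. The vector $w^r-w^{r+1}$ is supported on $L$, and its $j$-th coordinate is at most $g^r_j/\delta$ in modulus. It is therefore predictable by Lemma \ref{lem:closure}(iv). This completes the induction.

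The vectors $w^r-w^{r+1}$ are restrictions of $v$ to disjoint sets. So there is a first $r\le\delta^{-2}$ with $|w^r-w^{r+1}|\le\delta$, and we take $L':=L_r$. Concatenating the lists for the boundedly many possible values of $r$ shows that $u$ is predictable. Summing separately over $L_{r+1}$ and $L_r\setminus L_{r+1}$, we get
\[
\sum_j|w_j|\,g^r_j\le\delta+\delta(\|M\|+\|Z\|)\le4\delta\|X\|,
\]
which gives \eqref{eq:peel}.

\textbf{Step 3.} We pass from $X$ to $X'$, and from $u$ to a test vector that is independent of $X'$.

Let $f_1,\dots,f_N$ be a list for $u$. If $X$ is nonnegative then $u\ge0$, and we replace each $f_k$ by its positive part. With $\wt Z:=\wt X-M$,
\[
(X'-X)u=(\xi\circ\wt Z)u-\rho Zu-\rho(\wh Z-Z)u .
\]
Jensen's inequality gives $\E\|\xi\circ\wt Z\|\le\sigma$. By \eqref{eq:sample}, the last term has conditional second moment at most $2\rho\|Z\|^2$. Hence $|(X'-X)u|\to0$. By \eqref{eq:tight}, each of the events $\{\|X\|>K\}$ and $\{\|X'\|>K\}$ has $\Q$-probability at most $1/8$. So with $\Q$-probability at least $1/2$,
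\begin{equation}\label{eq:good1}
\|X\|\le K,\quad\|X'\|\le K,\quad|(X'-X)u|\le\delta,\quad|u-f_k|\le\delta\ \text{ for some }k .
\end{equation}

Let $T\subset[n]$ contain each index with probability $\delta^2/2$, independently of each other and of everything else. Condition on all the other variables. Then $T\supset L'$ with probability at least $(\delta^2/2)^{2H/\Lambda}$. Given also this inclusion, $|u_T|^2$ has mean at most $\delta^2/2$, because $u$ vanishes on $L'$. Therefore, with $\P$-probability at least $e^{-(1+o(1))H}$, we have $\|X\|\ge1$, \eqref{eq:good1}, and
\begin{equation}\label{eq:good2}
T\supset L',\qquad|u_T|\le\delta .
\end{equation}

\textbf{Step 4.} On this event set $f:=(f_k)_{T^c}$. We show that $f/|f|$ certifies the level $s$ for $X'$.

The vector $f$ vanishes on the support of $w$. Moreover $|f-u|\le2\delta$ and $|X'f-Xu|\le3K\delta$. Let $\phi$ be either the identity map or the coordinatewise projection onto $[-2\eta,2\eta]$. In both cases $\phi$ is $1$-Lipschitz. For $j\in L'$ we have $j\notin B$, so $|(Xu)_j|\le|Xe_j|\le\eta+\sigma\le2\eta$. Thus $\ip w{Xu}=\ip w{\phi(Xu)}$, and by \eqref{eq:peel}
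\[
1\le\chi\ip v{Xv}\le\chi\ip u{Xu}+2\chi\ip w{\phi(Xu)}+4K\delta\le\chi\ip f{X'f}+2\chi\ip w{\phi(X'f)}+18K\delta .
\]
Also $1=\vep+s|u|^2+s|w|^2\ge\vep+s|f|^2+s|w|^2-6\delta$. By the choice of $\delta$ we obtain
\begin{equation}\label{eq:cert}
\chi\ip f{X'f}+2\chi\ip w{\phi(X'f)}-s|w|^2\ \ge\ s|f|^2+\frac\vep2+4K\delta .
\end{equation}
The left side is at most $K|f|^2+K^2|f|^2/s\le3K^2|f|^2$. Hence $|f|^2\ge\vep/(6K^2)$, and we may set $\bar f:=f/|f|$. Note that $(\chi,\bar f)\in\cU$.

First let $\phi$ be the projection. Maximizing the left side of \eqref{eq:cert} over $w\in\R^{T(\bar f)}$ and dividing by $|f|^2$ gives
\[
\chi\ip{\bar f}{X'\bar f}+\sum_{j\in T(\bar f)}\min\Big\{\frac{(X'\bar f)_j^2}s,\ \frac{4\eta^2}{s|f|^2}\Big\}\ge s .
\]
As $\eta^2=o(\sigma)$, this implies $\bar\Gamma_s(\chi,\bar f)\ge s$ for the matrix $X'$.

Next let $\phi$ be the identity. By \eqref{eq:peel} we may replace $s|w|^2$ in \eqref{eq:cert} by $\ip w{(s-\chi M)w}$, at the cost of the term $4K\delta$. Maximizing over $w$ again gives $\Gamma^M_s(\chi,\bar f)\ge s$ for the matrix $X'$.

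Finally, $(\chi,\bar f)$ is one of at most $2N$ pairs that are determined by $(\cS,T)$. Under $\P$ these pairs are independent of $X'$, which has the law of $X$. A union bound, conditionally on $(\cS,T)$, yields
\[
e^{-(1+o(1))H}\le2N\exp\big(-\max\{\bar\cI(s),\cI^M(s)\}\big).
\]
Since $\log N=o(H)$, this is \eqref{eq:goal}.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:closure}--\ref{lem:leaves}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:closure}]
For (i), let $R\to\infty$ so slowly that $k\log R=o(H)$. Take as the list the union of $1/R$-nets of the balls of radius $R$ in the spaces $F_i$. It has at most $N(3R^2)^k$ elements.

For (ii), let $\{f_i\}$ and $\{f'_l\}$ be lists for $x$ and $y$, and apply (i) to the spaces ${\rm span}(f_i,Af'_l)$. For the absolute values, take absolute values in the list.

Part (iii) follows by letting $\delta\to0$ sufficiently slowly.

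For (iv), let $k':=\lceil\sqrt{(k+1)H}\rceil$. For $f$ in the list for $g$, let $J(f)$ index the $\min\{k',n\}$ coordinates of $f$ that are largest in modulus. The other coordinates are at most $|f|/\sqrt{k'}$ in modulus, so
\[
|x_{J(f)^c}|\le K|g-f|+K|f|\sqrt{k/k'} .
\]
This tends to zero when $f$ is the element of the list closest to $g$. Now apply (i) to the spaces $\R^{J(f)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heavy}]
We use Finner's inequality \cite{Fin}. Let $h_1,\dots,h_k$ be nonnegative functions of independent random variables, each of which enters at most two of the functions. Then $\E\prod_ih_i\le\prod_i(\E h_i^2)^{1/2}$.

Each entry of $Z$ enters at most two of the vectors $Ze_j$, and $\P(|Ze_j|>\eta)\le\sigma^{q/3}$ by Markov's inequality. So, for $k=\lfloor k_0\rfloor+1$,
\[
\P(|B|\ge k)\le n^k\sigma^{qk/6}\le e^{-qk(\Lambda/6-1)}\le e^{-qk\Lambda/8}\le e^{-2H}.
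\]
There are at most $(n+1)^{k_0}\le e^{32H/\Lambda}$ sets $J$ with $|J|\le k_0$. The last assertion is Lemma \ref{lem:closure}(i) for the spaces $\R^J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:light}]
Let $Y$ be the matrix with entries $\wh Z_{ij}{\bf 1}\{|Z_{ij}|\le\eta\}$. It is $\cS$-measurable. Let $F$ be the span of its eigenvectors whose eigenvalues exceed $\rho$ in modulus. We first show that
\begin{equation}\label{eq:rank}
\P(\dim F>H/\Lambda)\le e^{-2H}.
\end{equation}

We use Talagrand's inequality \cite{Tal}. Let $\zeta$ be a vector with independent coordinates in $[-a,a]$, and let $\mathcal K$ be a closed convex set with $\P(\zeta\in\mathcal K)\ge1/2$. Then $\P({\rm dist}(\zeta,\mathcal K)\ge r)\le2\exp(-r^2/(16a^2))$.

Take $\zeta=(Y_{ij})_{i\le j}$ and $a=\eta/\rho$, and let $\mathcal K$ correspond to the symmetric matrices of norm at most $\rho/2$. By Jensen's inequality $\E\|\wh Z\|\le\sigma/\rho$. Also $\P(Y\ne\wh Z)\le\P(\|Z\|>\eta)\le\sigma^{1/3}$. Hence $\P(\zeta\in\mathcal K)\ge1/2$. If $\|A\|\le\rho/2$, then $Y-A$ maps each vector of an orthonormal eigenbasis of $F$ to a vector of norm at least $\rho/2$. Thus $\|Y-A\|_{\rm HS}^2\ge\rho^2\dim F/4$, and ${\rm dist}(\zeta,\mathcal K)^2\ge\rho^2\dim F/8$. It follows that the probability in \eqref{eq:rank} is at most
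\[
2\exp\Big(-\frac{H\rho^4}{128\Lambda\eta^2}\Big)=2\exp\Big(-\frac{He^{4\Lambda/3}}{128\Lambda^5}\Big)\le e^{-2H}.
\]

By \eqref{eq:sample} and the definition of $B$, the vector $(\wh Z-Z)x_{B^c}$ has conditional second moment at most $2\eta^2/\rho\to0$. The columns of $Z$ indexed by $B^c$ have all entries in $[-\eta,\eta]$, so $\wh Zx_{B^c}=Yx_{B^c}$. This vector is within distance $\rho$ of $F$. Replace $F$ by $\{0\}$ when $\dim F>H/\Lambda$. Then \eqref{eq:rank} and Lemma \ref{lem:closure}(i) show that $Zx_{B^c}$ is predictable. Hence so is $MZx_{B^c}$.

By \eqref{eq:sample} and \eqref{eq:sigma}, the vector $M(\wh Z-Z)x_B$ has conditional second moment at most $2\sigma^2\|Z\|^2/\rho\to0$. If $|B|\le k_0$ then $M\wh Zx_B$ lies in one of the $\cS$-measurable spaces $M\wh Z\,\R^J$ with $|J|\le k_0$. By Lemmas \ref{lem:heavy} and \ref{lem:closure}(i), $MZx_B$ is predictable.
\end{proof}

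\begin{proof}[Proof of Lemma \ref{lem:leaves}]
For each $J$ with $|J|\le k_0$ fix a $\rho$-net of the unit ball of $\R^J$ with at most $(3\Lambda)^{k_0}$ points. There are $e^{o(H)}$ pairs $(J,x')$ with $x'$ in the net for $J$.

Put $h:=H/\sqrt\Lambda$ and $k:=2H/\Lambda$. For a fixed pair, the variables $\zeta_j:=\min\{h(Zx')_j^2,1\}$, $j\notin J$, are independent. Their means add up to at most $h\,\E|Zx'|^2\le h\sigma^2$. By the Chernoff bound,
\[
\P\Big(\sum_{j\notin J}\zeta_j\ge k\Big)\le\Big(\frac{eh\sigma^2}k\Big)^k=\Big(\frac{e\sqrt\Lambda\,\sigma^2}2\Big)^{2H/\Lambda}\le e^{-3H}.
\]
So with $\Q$-probability $1-o(1)$ we have $|B|\le k_0$ and $\sum_j\zeta_j<k$ for all pairs. Off this event put $L:=\emptyset$. On it, take $J=B$, let $x'$ be a net point closest to $x_B$, and put $L:=\{j\notin B:\zeta_j=1\}$. Then $|L|<k$, and
\[
|(Zx_B)_{(B\cup L)^c}|\le\sqrt{k/h}+\rho\|Z\|\to0 .\qedhere
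\]
\end{proof}

\section{Proof of Theorem \ref{thm:diluted}}\label{sec:diluted}

Put
\[
\ell:=\log(1/p),\qquad\ell':=\min\{\log(t^2/d),\ell\},\qquad\beta_\star:=\min\{\beta(\ell'),\beta(\ell)/2\}.
\]
Both $\ell$ and $\ell'$ diverge. We must show that $-\log\P(\|Z\|\ge t)=(1+o(1))\beta_\star t^2$.

\begin{proof}[Proof of Theorem \ref{thm:diluted} (lower bound)]
Let $h(x):=-\log\P(|W|\ge x)$. For $L\in\{\ell,\ell'\}$ there is an $x=x(L)\ge1/2$ with $x\lesssim L^{1/\alpha}$ and
\[
L+h(x)=(1+o(1))\beta(L)x^2 .
\]
For $\alpha<\infty$ take $L^{1/\alpha}$ times the minimizer in the definition of $c_\alpha$. For $\alpha=\infty$ let $x\uparrow1$ slowly. As $L\le\log n$, \eqref{eq:t-range} gives $x\ll t$. Write $\wt x:=x-p|\E W|$.

Take $L=\ell$, and choose a sign $\chi$ with $\P(\chi W\ge x)\ge e^{-h(x)}/2$. Let $k:=\lceil t/\wt x\rceil+1\le n$. If $\chi X_{ij}\ge x$ for all $i<j\le k$ then $\|Z\|\ge(k-1)\wt x\ge t$. Hence
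\[
-\log\P(\|Z\|\ge t)\le\tfrac12k^2(\ell+h(x)+\log2)=(1+o(1))\tfrac12\beta(\ell)t^2 .
\]

Now suppose that $\beta(\ell')\le\beta(\ell)/2$. Then $\ell'\le\ell/2$, and so $t^2\le n\sqrt p\ll n$. Take $L=\ell'$, and split the first row into $D:=\lceil t^2/\wt x^2\rceil$ groups of at least $n/(2D)$ off-diagonal entries. Each group contains an entry with $|X_{1j}|\ge x$ with probability at least
\[
\tfrac12\min\big\{1,\ de^{-h(x)}/(2D)\big\}\gtrsim e^{-\ell'-h(x)} .
\]
If all groups do, then $\|Z\|\ge|Ze_1|\ge t$. Hence $-\log\P(\|Z\|\ge t)\le(1+o(1))\beta(\ell')t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diluted} (upper bound)]
We apply Theorem \ref{thm:main}(a) to the centered matrix $Z$. Fix $\delta\in(0,1/2)$. Let $Y$ have the law of $Z_{12}$, and set $\Theta(a):=\E[Y^2e^{aY^2}]$.

By the definition of $c_\alpha$ we have $\beta(L)W^2\le L+|W|^\alpha$, where $|W|^\infty$ is read as $0$. When the Bernoulli factor equals one, $(1-\delta)Y^2\le(1-\delta/2)W^2+C_\delta p^2$. Otherwise $Y^2=O(p^2)$. Since $\E[(1+W^2)e^{(1-\delta/2)|W|^\alpha}]<\infty$, it follows that
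\[
\Theta\big((1-\delta)\beta(L)\big)\le C_\delta\,p\,e^{(1-\delta/2)L}\qquad\text{for }L\in\{\ell,\ell'\}.
\]
With $a_1:=(1-\delta)\beta(\ell')$ and $a_2:=(1-\delta)\beta(\ell)$, this yields
\begin{equation}\label{eq:Theta}
n\Theta(a_1)=o(t^2)\qquad\text{and}\qquad a_2\Theta(a_2)=o(1).
\end{equation}

\textbf{Step 1.} We check that $\sigma\ll t$.

Let $\wt Z$ be an $n\times n$ matrix of i.i.d.\ copies of $Y$, and let $R$ be the norm of its first row. Applying Jensen's inequality to the two triangular halves of $Z$ gives $\sigma\le2(\E\|\wt Z\|^q)^{1/q}$. Seginer's theorem \cite[Theorem 1.1]{Seg} states that, for i.i.d.\ centered entries and $q\le2\log n$, the $L^q$ norm of $\|\wt Z\|$ is at most a universal constant times that of the largest Euclidean norm of a row or column. Hence $\sigma\lesssim(\E R^q)^{1/q}$.

As $e^z-1\le ze^z$, we have $\E e^{a_1R^2}\le\exp(na_1\Theta(a_1))$. Therefore $\sigma^2\lesssim n\Theta(a_1)+q/a_1$. This is $o(t^2)$ by \eqref{eq:Theta} and \eqref{eq:t-range}. (If $\ell'=\ell$ then $t^2\ge n$.)

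\textbf{Step 2.} We bound the Laplace transform of $Y$.

Put $\varphi(s):=\E e^{sY}-1\ge0$. From $e^z-1-z\le z^2e^{|z|}/2$ and $|sY|\le s^2/(4a_r)+a_rY^2$ we get
\[
\varphi(s)\le\tfrac12s^2\Theta(a_r)e^{s^2/(4a_r)},\qquad r=1,2 .
\]
Let $a:=\frac{1-\delta}{1+\delta}\beta_\star$. For $r=2$ use \eqref{eq:Theta} and $1+\delta ze^z\le e^{(1+\delta)z}$, valid for $z\ge0$. We obtain, for all $s\in\R$,
\begin{equation}\label{eq:mgf}
1+\varphi(s)\le e^{s^2/(8a)}\qquad\text{and}\qquad\varphi(s)\le\tfrac12s^2\Theta(a_1)e^{s^2/(4a)} .
\end{equation}

\textbf{Step 3.} We bound $\cI(t)$ from below.

Fix $(\chi,u)\in\cU$, and put $\gamma:=\max_iu_i^2$ and $\kappa:=2(1-\delta)a/(1+\gamma)$. By the first bound in \eqref{eq:mgf},
\[
\log\E e^{\kappa t\chi\ip u{Zu}}\le\frac{\kappa^2t^2}{2a}\sum_{i<j}u_i^2u_j^2\le\frac{\kappa^2t^2(1-\gamma^2)}{4a}.
\]
Let $j\in T(u)$. Let $G$ be a standard Gaussian variable and $s_i:=\sqrt{2\kappa}\,Gu_i$. Then $\E e^{\kappa(Zu)_j^2}=\E\prod_i(1+\varphi(s_i))$. By both bounds in \eqref{eq:mgf},
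\begin{align*}
\prod_i(1+\varphi(s_i))-1&\le\sum_i\varphi(s_i)\prod_{k\ne i}(1+\varphi(s_k))\\
&\le\kappa G^2\Theta(a_1)\exp\Big(\frac{\kappa(1+\gamma)G^2}{4a}\Big)=\kappa\Theta(a_1)G^2e^{(1-\delta)G^2/2}.
\end{align*}
So $\sum_{j\in T(u)}\log\E e^{\kappa(Zu)_j^2}\le C_\delta\,\kappa n\Theta(a_1)=o(at^2)$, uniformly in $u$. The Chernoff bound with parameter $\kappa t$ now gives
\[
-\log\P(\Gamma_t(\chi,u)\ge t)\ge(1-\delta)at^2\,\frac{2-(1-\delta)(1-\gamma)}{1+\gamma}-o(at^2)\ge(1-\delta-o(1))at^2 .
\]
As $\delta$ is arbitrary, $\cI(t)\ge(1-o(1))\beta_\star t^2$. The same bound holds at the level $(1-\vep)t$, where $\beta_\star$ changes only by a factor $1+o(1)$. Apply Theorem \ref{thm:main}(a) and let $\vep\to0$.
\end{proof}

For $W\equiv1$ and $t=(1+\delta)d$, the second condition in \eqref{eq:t-range} reads $d\gg\sqrt{\log n/\log\log n}$. The adjacency matrix of $\mathbb G(n,p)$ has $|Me_j|\le\sqrt d$. So Step 1 also verifies \eqref{eq:range} for that matrix in this range.

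\section{Proofs of Theorem \ref{thm:mf} and Proposition \ref{prop:fail}}\label{sec:mf}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
The Chernoff bound gives $\bar\cI\ge\cJ$, so the left inequality follows from Proposition \ref{prop:upper}.

For the right one, put $s_r:=(1+r\vep/4)t$ for $r=2,3,4$. Fix $(\chi,u)\in\cU$, and set
\[
S:=\bar\Gamma_{s_4}(\chi,u),\qquad\psi(\theta):=\log\E e^{\theta S},\qquad I:=\sup_{\theta\ge0}\{\theta s_4-\psi(\theta)\}.
\]
We may assume that $I<\infty$, so that $\operatorname{ess\,sup}S\ge s_4$. We claim that
\begin{equation}\label{eq:cramer}
\P(S\ge s_2)\ge\tfrac34e^{-I}.
\end{equation}
As $S\le\Gamma_{s_2}(\chi,u)$, the claim gives $\cI(s_2)\le\cJ(s_4)+\log(4/3)$. Theorem \ref{thm:main}(a), applied with $\vep/2$, then finishes the proof.

Let $\P_\theta$ be the law with density $e^{\theta S-\psi(\theta)}$. If $\E S\ge s_3$ take $\theta=0$. Otherwise take $\theta>0$ with $\E_\theta S=s_3$. Under $\P_\theta$ the summands of $S$ are independent. Those from the core have total variance at most $2b^2$. Those from the leaves lie in $[0,\sigma]$, and their total mean is at most $3t$. Indeed, for $\theta=0$ it is at most $\E|Xu|^2/t\le(\|M\|^2+\sigma^2)/t$. For $\theta>0$ it equals $s_3-\E_\theta[\chi\ip u{Xu}]\le s_3+\|M\|$, because the tilt increases the mean of each summand.

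Thus ${\rm Var}_\theta(S)\le2b^2+3\sigma t\le(\vep t/8)^2$ if $C$ is large. If $\theta=0$, Chebyshev's inequality gives \eqref{eq:cramer} at once. If $\theta>0$ it gives $\P_\theta(s_2\le S\le s_4)\ge3/4$, and so $\P(S\ge s_2)\ge\frac34e^{\psi(\theta)-\theta s_4}\ge\frac34e^{-I}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $N=m^2$ with $m\to\infty$. Take two vertices $1,2$, a set $V_1$ of $m$ vertices, and a set $V_2$ of $N$ vertices. Join each of $1,2$ to each vertex of $V_1$ with probability $1/\log N$, and to each vertex of $V_2$ with probability $1/N$. There are no other edges. Let $Y$ be the $2\times(m+N)$ biadjacency matrix, so that $\|X\|^2=\|YY^{\sf T}\|$. Put $t^2:=2.2\,m$.

The number of edges is at least $\|X\|^2$, and its $L^q$ norm is $O(m/\log N+q)$. Hence $\sigma+\|M\|=o(t)$.

Suppose that all the $2m$ possible edges to $V_1$ are present, and that $1$ and $2$ have $k:=\lceil m/10\rceil$ common neighbors in $V_2$. Then $\|X\|^2\ge2(m+k)\ge t^2$. This event has probability at least $(\log N)^{-2m}\binom Nk N^{-2k}(1-N^{-2})^N$. Therefore
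\begin{equation}\label{eq:true}
-\log\P(\|X\|\ge t)\le(0.15+o(1))\,m\log N .
\end{equation}

Now let $\nu$ be a product measure with $D_{KL}(\nu\|\mu)\le0.175\,m\log N$. Let $x_e$ be the $\nu$-probabilities of the $2N$ possible edges to $V_2$. The relative entropy of ${\rm Ber}(x)$ with respect to ${\rm Ber}(1/N)$ is at least $x\log(xN/e)$. Treating separately $x\ge1/\log N$ and $x<1/\log N$, we see that this is at least $(1-o(1))\frac12(x+x^2)\log N$ for all $x\ge1/(m\log N)$. The smaller $x_e$ add up to $o(m)$. Hence
\[
F:=\frac12\sum_e(x_e+x_e^2)\le(0.175+o(1))\,m .
\]
The matrix $\E_\nu YY^{\sf T}$ has diagonal entries at most $m+Q_1$ and $m+Q_2$, where $Q_1+Q_2=Q:=\sum_ex_e\le2F$. Its off-diagonal entries are at most $m+Q'$, where $Q':=\frac12\sum_ex_e^2$. So
\[
\|\E_\nu YY^{\sf T}\|\le m+\frac Q2+\sqrt{(m+Q')^2+\frac{Q^2}4}\le2m+F+\frac{F^2}{2m}\le2.191\,m
\]
for large $m$. Each entry of $YY^{\sf T}$ is a sum of independent Bernoulli variables with total mean $O(m)$, and so has variance $O(m)$. Therefore
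\[
(\E_\nu\|X\|)^2\le2.191\,m+O(\sqrt m)<(0.999\,t)^2 .
\]
This shows that $\Psi(0.999\,t)\ge0.175\,m\log N$. Comparing with \eqref{eq:true} completes the proof.
\end{proof}

\end{document}
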